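\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\sO}{\widetilde O}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\title{Generic sparse elimination without polyhedral deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Herrero, Jeronimo and Sabia on the
complexity of projecting the variety of a generic sparse system to a coordinate
subspace. The algorithm solves one zero-dimensional system, by exchanging
binomials for its equations one at a time, and returns the list of operations it
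has performed. It meets the original bound with no polyhedral pre-processing.
\end{abstract}

\section{Introduction}

Consider polynomials $\f=(f_1,\dots,f_r)$ in $\Q[X_1,\dots,X_n]$ with prescribed
supports $\cA=(\cA_1,\dots,\cA_r)$ and generic coefficients. Write
$V^*(\f)\subset\C^n$ for the Zariski closure of the set of their common zeros in
$(\C^*)^n$, and $\pi:\C^n\to\C^\ell$ for the projection to the first $\ell$
coordinates. We want to describe $\overline{\pi(V^*(\f))}$ at a cost governed by
mixed volumes of the supports.

Mixed volumes enter the subject through Bernstein's count of the roots of a
square system \cite{Ber75}. The polyhedral deformations of \cite{HS95} find
these roots from the mixed cells of a subdivision, and a symbolic version with
complexity bounds was given in \cite{JMSW09}. That solver underlies the
algorithms for positive dimensional varieties in \cite{HJS13}, \cite{HJS14} and
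\cite{HJS25}. For the computation of mixed cells, and for their use in finding
Newton polytopes of eliminants, see \cite{Mal17} and \cite{EMM26}. A different
approach is to introduce the equations one by one, as in the Kronecker solver
(\cite{GLS01}; see \cite{GHMPPP25} for a recent account) and in numerical
regeneration \cite{HSW11}. Its cost depends on the degrees of the intermediate
varieties, which may exceed the degree of the final one.

In this paper we give a new proof of the following result.

\begin{theorem}[{\cite[Theorem 1]{HJS14}}]\label{thm:main}
Let $\cA_1,\dots,\cA_r\subset(\Z_{\ge0})^n$ be finite sets with
$\dim(\sum_{j\in J}\cA_j)\ge\#J$ for all $J\subset\{1,\dots,r\}$, and let $\f$
have these supports and generic rational coefficients. Put $N=\sum_j\#\cA_j$,
$d=\max_j\deg f_j$,
\[
\cD=MV(\cA,\Delta^{(n-r)}),\qquad
\cE=\sum_{j=1}^r MV((\cA_i)_{i\ne j},\Delta^{(n-r+1)}),
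\]
where $\Delta^{(m)}$ stands for $m$ copies of $\Delta=\{0,e_1,\dots,e_n\}$.
A geometric resolution of $\overline{\pi(V^*(\f))}$ can be computed by a
probabilistic algorithm using, up to logarithmic factors,
\begin{equation}\label{eq:bound}
O\big(r\cD\,(n^2N\log(d)(\cD^2+\cE)+\cD^5)\big)
\end{equation}
operations in $\Q$.
\end{theorem}

In \cite{HJS14}, this bound leaves out the computation of mixed volumes and mixed
cells, as well as a factor depending on a lifting function and on the normals to
the cells. Here it covers the whole algorithm.

The only earlier proof we know is that of \cite{HJS14}. It selects free variables
by mixed volume tests and matroid intersection, specializes some of them using
results of \cite{DJOSS11} on reduced regular sequences, solves a fiber by
\cite{JMSW09}, and recovers the parameters by the multivariate lifting and
reconstruction of \cite{Sch03}. Two observations allow us to drop these tools.

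First, the free variables can be read off the pivots of one matrix, and a solver
run at one random value of these variables already writes a straight-line program
for the parametric answer. This reduces the theorem to the zero-dimensional case.
A reader who accepts \cite{JMSW09} with its pre-processing, as \cite{HJS14} does,
needs only this reduction and may skip Sections \ref{sec:exchange} and
\ref{sec:sub}.

Second, the equations can be introduced one by one with no growth in degree if,
instead of slicing with hyperplanes, we let each missing equation be represented
by a binomial \emph{taken from its own support}. By monotonicity of the mixed
volume, no intermediate system has more than $\cD$ roots, and the degrees of the
$r$ intermediate curves add up to at most $\cE$.

The scheme of lifting a curve and intersecting it, and the Newton iteration of
Lemma \ref{lem:lift}, are taken from \cite{GLS01}. Computing with straight-line
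programs and testing for zero by evaluation is a standard device (see
\cite{HS80}, \cite{Kal88}). Lemma \ref{lem:norm} is an analogue of
\cite[Lemma 2.3]{JMSW09}. From \cite{HJS14} we keep the idea of a transcendence
basis adapted to $\pi$, the elimination of one coefficient per equation, and the
final linear algebra step. We prove what we use of all of these.

Section \ref{sec:prelim} fixes the definitions and the computational model.
Section \ref{sec:theory} contains the reduction to dimension zero and the
geometry of the exchange. In Section \ref{sec:alg} we give the algorithms, count
their operations, and work out an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

All fields have characteristic zero. Let $Z\subset\overline k^{\,m}$ be a finite
set defined over a field $k$, and $\lambda$ a linear form over $k$ separating its
points. The \emph{geometric resolution} of $Z$ associated with $\lambda$ consists
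of $q=\prod_{x\in Z}(Y-\lambda(x))$ and the vector $w\in k[Y]^m$, with entries of
degree less than $\#Z$, such that $x=w(\lambda(x))$ for all $x\in Z$.

Let $W$ be a variety defined over $\Q$, and suppose that a set of variables $X_I$
is a transcendence basis of the function field of each of its components. The
\emph{generic fiber} of $W$ is the finite set obtained by reading the equations
of $W$ as equations over $\Q(X_I)$ in the other variables. A geometric resolution
of $W$ with free variables $X_I$ is one of this fiber, associated with a linear
form with rational coefficients.

We use three classical facts.
\begin{itemize}
\item[(B)] A system of $m$ Laurent polynomials with supports contained in
$\cB_1,\dots,\cB_m\subset\Z^m$ has at most $MV(\cB_1,\dots,\cB_m)$ isolated zeros
in the torus, counted with multiplicities. If the coefficients indexed by these
sets are algebraically independent, it has exactly that many distinct zeros in
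the torus \cite{Ber75}.
\item[(M)] The mixed volume is monotone and translation invariant, and for
segments $\{0,v_j\}$ it equals $|\det(v_1,\dots,v_m)|$. If $\varpi:\Z^n\to\Z^r$
forgets the coordinates in a set $S$, then
$MV(\cB_1,\dots,\cB_r,(\{0,e_i\})_{i\in S})=MV(\varpi\cB_1,\dots,\varpi\cB_r)$
for finite sets $\cB_j\subset\Z^n$ (see \cite[Lemma 6]{ST10}).
\item[(R)] If the union of any $s$ of $r$ given finite sets of vectors spans a
space of dimension at least $s$, for every $s$, then one can pick a vector from
each set so that the $r$ vectors are linearly independent \cite{Rad42}.
\end{itemize}

Dividing $f_j$ by one of its monomials changes neither $V^*(\f)$ nor the mixed
volumes. So we assume from now on that $0\in\cA_j\subset[-d,d]^n$. The hypothesis
of Theorem \ref{thm:main} is then that of (R).

\subsection{Algorithms and encoding}\label{sec:model}

The model is that of \cite{HJS14}. We count arithmetic operations and
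comparisons. Generic coefficients are those outside a proper Zariski closed set,
and the output and cost of a probabilistic algorithm are guaranteed for random
choices outside such a set. Multivariate rational functions are encoded by
straight-line programs, and fractions need not be in lowest terms. Carrying
numerators and denominators separately turns a program with divisions into a
division-free one for both, at most four times as long. Apart from computations
with integers derived from the supports, our only comparisons are zero tests.

We write $\sO$ to omit logarithmic factors and read $\log d$ as at least $1$.
For univariate polynomials of degree at most $m$ over a $\Q$-algebra, products
and remainders by monic polynomials take $\sO(m)$ operations. Over a field, so do
extended gcds, squarefree parts and Pad\'e approximation, which recovers a
rational function of degree at most $m$ from $2m+1$ Taylor coefficients
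\cite{vzGG99}. (The degree of a fraction is the larger of the degrees of its
numerator and denominator.) The determinant and adjugate of an $m\times m$ matrix
over a commutative ring take $O(m^4)$ operations \cite{Ber84}.

Resolutions will be extracted from coordinate rings as follows.
\begin{itemize}
\item[(L)] Let $Z\subset\overline k^{\,r}$ have at most $D$ points, and let
$k[Z]=A/I$, where $A$ is an algebra of dimension $m$ and $I$ is given by at most
$m$ spanning vectors. Let $Z'$ be the projection of $Z$ to some or all of the
coordinates, and $\mu$ a linear form separating the points of $Z'$. Then
$k[Z']=k[\mu]\subset k[Z]$. Given $1,\mu,\dots,\mu^D$ and the coordinate
functions as vectors in $A$, Gaussian elimination modulo $I$ finds the first
linear relation among these powers and expresses the coordinates of $Z'$ in terms
of the preceding ones. This gives the resolution of $Z'$ in $O(m^2(m+D+r))$
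operations.
\end{itemize}

The next lemma lets us analyze an algorithm on algebraically independent inputs
only.

\begin{lemma}\label{lem:spec}
Suppose that an algorithm made of field operations and zero tests halts when its
input is a tuple $U$ of indeterminates over $\Q$. Suppose that this input and its
output satisfy a first order formula $\Phi$ over $\overline{\Q(U)}$. Then there
is a nonzero $H\in\Q[U]$ such that, for every field $k$ and every input $u$ over
$k$ with $H(u)\ne0$, the algorithm performs the same sequence of steps, and $u$
and its output satisfy $\Phi$ over $\overline k$.
\end{lemma}

\begin{proof}
Take the product of the numerators and denominators of all the nonzero elements
of $\Q(U)$ that occur in the run. Where it does not vanish, every test has the
same outcome and every division is defined, so the output is $\psi(u)$, where
$\psi(U)$ is the output on $U$. By quantifier elimination, $\Phi(u,\psi(u))$ is
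equivalent to a Boolean combination of polynomial equations over $\Q$. Multiply
the product by the nonzero polynomials appearing in them to get $H$. If
$H(u)\ne0$, then $u$ and $U$ satisfy the same ones among these equations.
\end{proof}

\section{Theoretical results}\label{sec:theory}

\subsection{Free variables and reduction to dimension zero}\label{sec:free}

Write $f_j=\sum_{a\in\cA_j}c_{j,a}X^a$. For indeterminates $C=(C_{j,a})$, let
$M(C)$ be the $r\times n$ matrix whose $j$th row is $\sum_{a\in\cA_j}C_{j,a}\,a$.
By (R), it has rank $r$. Go through its columns from right to left, and keep each
one that is not in the span of those already kept. Let $R$ be the set of the $r$
indices kept and $S$ its complement, and put
\[
R'=R\cap\{1,\dots,\ell\},\qquad S'=S\cap\{1,\dots,\ell\},\qquad t=\#S'.
\]
The square submatrix $M_R(C)$ is invertible. The submatrix of the last $n-\ell$
columns has rank $\#(R\setminus R')$, so its kernel has dimension
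$\#(S\setminus S')=n-r-t$.

\begin{lemma}\label{lem:free}
For generic $c$ and every component $V$ of $V^*(\f)$, the variables $X_S$ are a
transcendence basis of the function field of $V$, and the variables $X_{S'}$ are
one of the function field of $\overline{\pi(V)}$.
\end{lemma}

\begin{proof}
It is enough to treat components over $\C$. At a point $x$ of the torus, the
matrix $(x_i\,\partial f_j/\partial X_i)$ equals $M((c_{j,a}x^a))$. Its minor
$m(c,x)$ on the columns $R$ is a nonzero Laurent polynomial not involving the
constant terms $c_{j,0}$. Solving for these terms identifies
$\{(c,x)\in\C^N\times(\C^*)^n:\f(x)=0\}$ with $\C^{N-r}\times(\C^*)^n$. In this
variety $m=0$ has dimension less than $N+n-r$, so its fiber over a generic $c$
has dimension less than $n-r$.

As there are $r$ equations, $\dim V\ge n-r$. Hence $m\ne0$ at a general point of
$V$, and there $X_S$ are local coordinates on $V$ by the implicit function
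theorem. The tangent vectors killed by $\pi$ form the kernel of the last $n-\ell$
columns of the Jacobian matrix. This kernel has dimension at least $n-r-t$, since
specialization does not increase rank. Thus $\dim\overline{\pi(V)}\le t$, while
the $t$ variables $X_{S'}$ are algebraically independent on $\overline{\pi(V)}$.
\end{proof}

Let $\K=\Q(X_S)$ and $\K'=\Q(X_{S'})$. Regard $\f$ as a square system over $\K$
in the variables $X_R$. Let $Z$ be its set of zeros in the torus, and $Z'$ the
projection of $Z$ to the coordinates in $R'$.

\begin{proposition}\label{prop:fiber}
For generic $c\in\Q^N$, the set $Z'$ is the generic fiber of
$\overline{\pi(V^*(\f))}$ with free variables $X_{S'}$. In particular, its
resolution associated with a rational linear form has coefficients in $\K'$.
\end{proposition}

\begin{proof}
Let $V$ range over the components of $V^*(\f)$ over $\Q$. By Lemma
\ref{lem:free}, the points of $Z$ are the images of $X_R$ under the
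$\K$-embeddings $\Q(V)\to\overline\K$, and the points of the generic fiber are
the images of $X_{R'}$ under the $\K'$-embeddings
$\Q(\overline{\pi(V)})\to\overline{\K'}$. An embedding of the first kind
restricts to one of the second kind. Conversely, $X_{S\setminus S'}$ is a
transcendence basis of $\Q(V)$ over $\Q(\overline{\pi(V)})$. So an embedding of
the second kind extends to one of the first kind: fix these variables, and then
extend along the remaining algebraic extension.
\end{proof}

\subsection{Exchanging a binomial for an equation}\label{sec:exchange}

Let $g_1,\dots,g_r$ be Laurent polynomials in $x=(x_1,\dots,x_r)$ over a field
$k$, with supports $\cB_j\ni0$, and let $v_j\in\cB_j$ be linearly independent
vectors. Take $z\in k^r$, $\theta\in k$ and a linear form
$\lambda=\sum\lambda_ix_i$. Here and in Section \ref{sec:sub} we assume that
\emph{the coefficients of the $g_j$, together with $z$, $\lambda$ and $\theta$,
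are algebraically independent over $\Q$}. This remains true if the $z_j$ are
replaced by the $b_j=z^{v_j}$. For $0\le j\le r$, define
\[
Z_j=\{x\in(\overline k^*)^r:\ g_i(x)=0\ \text{ for } i\le j,\quad
x^{v_i}=b_i\ \text{ for } i>j\}.
\]
Put $D=MV(\cB_1,\dots,\cB_r)$ and $E_j=MV((\cB_i)_{i\ne j},\Delta)$, where now
$\Delta\subset\Z^r$. By (B) and (M),
\[
1\le\#Z_j\le D\qquad\text{and}\qquad E_j\ge1.
\]
The form $\lambda$ separates the points of each $Z_j$, because its coefficients
are independent of the equations.

Fix $j\ge1$. We show how to pass from $Z_{j-1}$ to $Z_j$. Let $h$ be the $r-1$
equations that they share, $F$ the field generated by the coefficients of $h$,
and $u=x^{v_j}$. Let $\Gamma$ be the set of points of the torus where $h=0$ and
the Jacobian determinant of $(h,u)$ is nonzero. Points may have coordinates in
any extension of $F$.

\begin{lemma}\label{lem:curve}
Both $Z_{j-1}$ and $Z_j$ are contained in $\Gamma$.
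\end{lemma}

\begin{proof}
Let $k_0$ be the field generated by the coefficients of the nonconstant monomials
of all the $g_i$. The Jacobian determinant is a Laurent polynomial over $k_0$. It
is nonzero, since specializing each $g_i$ to $x^{v_i}$ turns it into
$\pm\det(v_1,\dots,v_r)$ times a monomial. If $x$ lies in $Z_{j-1}$ or $Z_j$,
then $k_0(x)$ contains the $r$ constant terms of the equations of that set, which
are algebraically independent over $k_0$. Hence $x_1,\dots,x_r$ are algebraically
independent over $k_0$, and the determinant cannot vanish at $x$.
\end{proof}

Thus $\Gamma$ is a smooth curve defined over $F$, its fibers
$\Gamma_\tau=\Gamma\cap\{u=\tau\}$ are finite, and $\Gamma_{b_j}=Z_{j-1}$. Let $T$
be a new indeterminate. If $\tau$ is transcendental over $F$, the isomorphism
$F(T)\to F(\tau)$ extends to the algebraic closures and carries $\Gamma_T$ onto
$\Gamma_\tau$. So all these fibers have $\delta=\#Z_{j-1}$ points. By Hensel's
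lemma, each point of such a $\Gamma_\tau$ is the constant term of a unique
solution of $h=0$, $u=T$ in power series in $T-\tau$. These $\delta$
\emph{branches} are all the points of $\Gamma_T$.

\begin{lemma}\label{lem:norm}
Let $\phi$ be a Laurent polynomial with support $\cB\ni0$ whose coefficients
$\gamma$ are algebraically independent over $F(T)$. Write
\[
\prod_{x\in\Gamma_T}\phi(x)=\frac{P(T,\gamma)}{\alpha(T)},
\qquad P\in F[T,\gamma]\text{ and }\alpha\in F[T]\text{ coprime}.
\]
The roots of $P$, as a polynomial in $T$, are transcendental over $F$, and they
are exactly the values of $u$ at the zeros of $\phi$ in $\Gamma$. Moreover,
$\deg\alpha\le\deg_TP\le MV((\cB_i)_{i\ne j},\cB)$.
\end{lemma}

\begin{proof}
The product lies in $F(T)[\gamma]$ by Galois invariance. It is monic in the
constant term of $\phi$, so $\alpha$ is one of the coefficients of $P$ as a
polynomial in $\gamma$. A root of $P$ algebraic over $F$ would be a root of all
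these coefficients, contradicting coprimality. Likewise, if $x\in\Gamma$ and
$u(x)$ is algebraic over $F$, then so is $x$, and $\phi(x)\ne0$.

Now let $\tau$ be transcendental over $F$. Then $\alpha(\tau)\ne0$, so the order
of $P$ at $\tau$ is the sum of the orders of $\phi$ along the branches through
the points $x\in\Gamma_\tau$. Since $u-\tau$ is a local parameter of the smooth
curve $h=0$ at $x$, the order along the branch is the multiplicity of $x$ as a
zero of $(h,\phi)$. It is finite because $P\ne0$. This identifies the roots, and
summing over $\tau$ and applying (B) bounds the degree.
\end{proof}

We apply the lemma to
\[
Q=\prod_{x\in\Gamma_T}(Y-\lambda(x)),\qquad
W_i=\sum_{x\in\Gamma_T}x_i\prod_{x'\in\Gamma_T\setminus\{x\}}(Y-\lambda(x')),
\qquad \nu=\prod_{x\in\Gamma_T}g_j(x).
\]
With $W=(W_1,\dots,W_r)$, the resolution of $\Gamma_T$ is
$(Q,\,W/\partial_YQ\bmod Q)$. Let $\rho\in k[T]$ be the squarefree part of the
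numerator of $\nu$.

\begin{proposition}\label{prop:exchange}
The coefficients of $Q,W_i\in k(T)[Y]$ have degree at most $E_j$ and are defined
modulo $\rho$, and $\nu\in k(T)$ has degree at most $D$. The algebra
$A=(k[T]/(\rho))[Y]/(Q)$ has dimension at most $D^2$. In it, $\partial_YQ$ is
invertible, and with the coordinate functions $x_i=W_i/\partial_YQ$ we have
$k[Z_j]=A/g_j(x)A$.
\end{proposition}

\begin{proof}
The degree bounds follow from Lemma \ref{lem:norm} for $\phi=Y-\lambda(x)$ and
$\phi=g_j$, since $W_i=-\partial Q/\partial\lambda_i$. A root $\tau$ of $\rho$ is
transcendental over $F$. It is also algebraic over the field generated by $F$ and
the coefficients of $g_j$, over which the $\lambda_i$ are algebraically
independent. Hence $\tau$ is transcendental over $F(\lambda_1,\dots,\lambda_r)$.
The substitution $T\mapsto\tau$ is therefore a field isomorphism, and it turns the
resolution of $\Gamma_T$ into that of $\Gamma_\tau$. So $A$ is the reduced
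coordinate ring of $\bigcup_{\rho(\tau)=0}\Gamma_\tau$. By Lemmas \ref{lem:curve}
and \ref{lem:norm}, the zeros of $g_j$ in this finite set are exactly the points
of $Z_j$. Finally, $A/g_j(x)A$ is reduced because $A$ is a product of fields.
\end{proof}

\section{Algorithms}\label{sec:alg}

\subsection{Subroutines}\label{sec:sub}

We keep the setting of Section \ref{sec:exchange}, with $\cB_j\subset[-d,d]^r$
and $\sum_j\#\cB_j\le N$. Put $\beta=r^2N\log d$, so that $\beta\ge r^3$. Given
the $x_i$ and their inverses, any of our systems and its Jacobian matrix can be
evaluated in $O(\beta)$ operations by repeated squaring.

The first subroutine is the global Newton iteration of \cite{GLS01}.

\begin{lemma}\label{lem:lift}
From the resolution of $Z_{j-1}$, that of $\Gamma_T$ can be computed modulo
$(T-b_j)^\kappa$ in $\sO(r^4D+\beta D\kappa)$ operations.
\end{lemma}

\begin{proof}
Let $s=T-b_j$, let $\mathbf h=(h,u-T)$, and let $J$ be its Jacobian matrix in $x$.
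Suppose we have a monic $q$ of degree $\delta$ in $Y$, a vector $w$ and a matrix
$K$ with
\[
\mathbf h(w)=0,\qquad \lambda(w)=Y,\qquad KJ(w)=\mathrm{Id}
\qquad\text{modulo }(s^m,q).
\]
For $m=1$, we take the given resolution and get $K$ from the adjugate of $J(w)$
in $\sO(r^4D+\beta D)$ operations. To double $m$, compute modulo $(s^{2m},q)$
\[
w'=w-K\mathbf h(w),\qquad \varepsilon=\lambda(w')-Y.
\]
Then $\mathbf h(w')=0$ by Taylor's formula, and $s^m$ divides $\varepsilon$. Set
\[
q^+=q-(\varepsilon\,\partial_Yq\bmod q),\qquad
w^+=w'-(\varepsilon\,\partial_Yw'\bmod q).
\]
Modulo $(s^{2m},q)$ we have $q^+(Y+\varepsilon)=0$ and $w^+(Y+\varepsilon)=w'$.
So $Y\mapsto Y+\varepsilon$ defines a homomorphism
$k[s,Y]/(s^{2m},q^+)\to k[s,Y]/(s^{2m},q)$, which sends $\mathbf h(w^+)$ and
$\lambda(w^+)-Y$ to zero. It is an isomorphism, as both sides are free over
$k[s]/(s^{2m})$ and it is the identity modulo $s$. Hence $q^+$, $w^+$ and
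$K^+=2K-KJ(w^+)K$ satisfy the three conditions modulo $(s^{2m},q^+)$. The step
takes $O(\beta)$ operations and inversions in these algebras, each of cost
$\sO(Dm)$.

When $m\ge\kappa$, lift the $\delta$ simple roots of $q\bmod s$ to roots $y$ of
$q$ modulo $s^m$. By uniqueness in Hensel's lemma, the $w(y)$ are the truncated
branches, and $y=\lambda(w(y))$. So $(q,w)$ is the truncated resolution of
$\Gamma_T$.
\end{proof}

The second subroutine solves the square system.

\medskip\noindent\hrulefill

\noindent\textbf{Algorithm} \texttt{BinomialExchange}

\medskip\noindent INPUT: $g_1,\dots,g_r$, the vectors $v_1,\dots,v_r$, and
$z,\lambda,\theta$.
\begin{enumerate}
\item Compute the resolution of $Z_0$.
\item For $j=1,\dots,r$:
\begin{enumerate}
\item Find $Q$, $W$ and $\nu$ by lifting the resolution of $Z_{j-1}$ and applying
Pad\'e approximation.
\item Form the algebra $A$ and apply (L) to $A/g_j(x)A$ to get the resolution of
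$Z_j$.
\end{enumerate}
\end{enumerate}
OUTPUT: The resolution of $Z_r$ associated with $\lambda$.

\noindent\hrulefill

\begin{proposition}\label{prop:solve}
With $E=\sum_jE_j$, Algorithm \texttt{BinomialExchange} computes the resolution
of the set of zeros of $g_1,\dots,g_r$ in the torus in
$\sO(r\beta D(D^2+E)+rD^6)$ operations. It does not need to know $D$ or the $E_j$.
\end{proposition}

\begin{proof}
Correctness follows from Proposition \ref{prop:exchange}. We detail the steps.

\emph{Step 1.} Let $\mathbf v$ be the matrix with columns $v_j$. The group
$G=\Z^r/\mathbf v\Z^r$ has order $\delta_0=|\det\mathbf v|\le D$, and
$x_i\mapsto z_i[e_i]$ identifies $k[Z_0]$ with the group algebra $k[G]$. The map
$a\mapsto\delta_0\mathbf v^{-1}a$ embeds $G$ in $(\Z/\delta_0\Z)^r$. The entries
of $\delta_0\mathbf v^{-1}$ are integers of $O(r\log(rd))$ bits, so finding them
and reducing them modulo $\delta_0$ takes $\sO(r^3\log d)$ operations. Repeatedly
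adding the generators $[e_i]$ lists $G$, together with the permutations they
induce, in $O(r^2D^2)$ operations. The powers of $\lambda$ and (L) then cost
$O(D^2(D+r))$.

\emph{Step 2(a).} Suppose first that $D$ and $E_j$ are known. Lift to precision
$2E_j+1$, obtaining $(q,w)$. Then $q$ and $w\,\partial_Yq\bmod q$ are the
expansions of $Q$ and $W$, and $O(rD)$ Pad\'e approximations recover them. Next,
lift to precision $2D+1$. The determinant of multiplication by $g_j(w)$ modulo
$q$ is the expansion of $\nu$, which we recover in the same way. The cost is
$\sO(r^4D+\beta D(E_j+D)+D^5)$.

If the bounds are not known, try the degrees $1,2,4,\dots$, first for $(Q,W)$ and
then for $\nu$, and test each candidate at $T=\theta$. Accept a candidate $(Q,W)$
if $Q(\theta,Y)$ is squarefree and if, modulo this polynomial,
$w=W/\partial_YQ$ has invertible entries and satisfies $h(w)=0$, $u(w)=\theta$ and
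$\lambda(w)=Y$. It then describes $\delta$ distinct solutions of $h=0$,
$u=\theta$ in the torus. These are all the solutions, as $\theta$ and $b_j$ are
both transcendental over $F$. So the candidate is correct at $T=\theta$. Accept a
candidate $\nu$ if $\nu(\theta)$ is the determinant of multiplication by $g_j(w)$
modulo $Q(\theta,Y)$. Since $\theta$ is used only in the tests, it is
transcendental over the coefficients of the true and candidate functions, and
agreement at $\theta$ implies equality. The search stops below twice the degree
bound, and its cost has the same form as above.

\emph{Step 2(b).} Reducing $Q$ and $W$ modulo $\rho$ costs $\sO(rD(E_j+D))$. A
product in $A$ costs $\sO(D^2)$, and inverting $\partial_YQ$ by linear algebra
costs $O(D^6)$. Multiplying $g_j$ by a monomial does not change the ideal
$g_j(x)A$, so we can evaluate a generator in $\sO(\beta D^2)$ operations with no
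further inversion. Its products with a basis of $A$ span the ideal. These
products, the powers of $\lambda$ and (L) cost $O(D^6+rD^4)$.

Summing over $j$, and using $r^3\le\beta$, $r\le E$ and $rD^4\le r^3+D^6$, gives
the stated bound.
\end{proof}

\subsection{The projection algorithm}

We return to the system $\f$, with coefficient vector $c$. Let
$\varpi:\Z^n\to\Z^R$ forget the coordinates in $S$, and put $\cB_j=\varpi(\cA_j)$.

\medskip\noindent\hrulefill

\noindent\textbf{Algorithm} \texttt{Projection}

\medskip\noindent INPUT: The system $\f$ in sparse form, and $\ell$.
\begin{enumerate}
\item Compute $M(c)$ and find $R,S,R',S'$ by Gaussian elimination.
\item For $j=1,\dots,r$ in turn, replace the $j$th row of $M_R(c)$ by the first
$v_j\in\cB_j$ that keeps the determinant nonzero.
\item Choose at random $\xi\in\Z^S$, $z\in\Z^R$, $\theta\in\Z$, and integer linear
forms $\lambda$ in $X_R$ and $\mu$ in $X_{R'}$.
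\item Substitute $X_S=\xi$ in $\f$ and apply \texttt{BinomialExchange}, obtaining
$(q,w)$.
\item Apply (L) to the algebra of polynomials modulo $q$ to get the resolution,
associated with $\mu$, of the projection of the zeros to the coordinates in $R'$.
\item Write the arithmetic operations performed in Steps 4 and 5 as a
straight-line program, with the variable $X_i$ in place of the input $\xi_i$ for
each $i\in S'$.
\end{enumerate}
OUTPUT: This program, which encodes a geometric resolution of
$\overline{\pi(V^*(\f))}$ with free variables $X_{S'}$.

\noindent\hrulefill

\begin{proposition}\label{prop:run}
If $c,\xi,z,\theta,\lambda,\mu$ are replaced by independent indeterminates, Steps
1--5 compute the resolution described in Step 5 within the bound
\eqref{eq:bound}, up to logarithmic factors.
\end{proposition}

\begin{proof}
Step 1 finds the sets of Section \ref{sec:free} in $O(nN+nr^2)$ operations. Step 2
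succeeds because the determinant is linear in the $j$th row, which is a linear
combination of the elements of $\cB_j$. It costs $O(Nr^3)$. The substitution in
Step 4 costs $\sO(nN\log d)$. The resulting coefficients are nonzero linear forms
over $\Q(\xi)$ in disjoint sets of the $c_{j,a}$, so they are algebraically
independent and Proposition \ref{prop:solve} applies. Since
$\{0,e_i\}\subset\Delta$, (M) gives $D\le\cD$ and $E\le\cE$; also
$\beta\le n^2N\log d$. In Step 5, the form $\mu$ separates the projected points
because its coefficients are independent of them, and the cost is $O(D^2(D+r))$.
\end{proof}

\subsection{Generic rational coefficients}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Regard the random choices as part of the input of Steps 1--5. The assertion that
the output is the resolution described in Step 5 is a first order formula in the
input and output. Proposition \ref{prop:run} and Lemma \ref{lem:spec} provide a
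nonzero polynomial $H$ in $(c,\xi,z,\theta,\lambda,\mu)$. Let $c\in\Q^N$ be such
that Proposition \ref{prop:fiber} holds and $H(c,\cdot)$ is not identically zero,
and let the random choices satisfy $H\ne0$. The run then performs the steps
counted in Proposition \ref{prop:run}, and writing them down costs no more.

The value of $H$ is still nonzero if $\xi$ is replaced by the variables $X_S$. By
Lemma \ref{lem:spec} for the field $\K$, the same list of operations, applied to
$X_S$, computes the resolution of $Z'$ associated with $\mu$. By Proposition
\ref{prop:fiber}, this is a geometric resolution of $\overline{\pi(V^*(\f))}$, and
its coefficients do not depend on $X_{S\setminus S'}$. Every divisor in the list
is nonzero at $\xi$, so we may set $X_i=\xi_i$ for $i\in S\setminus S'$ without
changing the result. This is the program written in Step 6.
\end{proof}

\subsection{Example}

We take a system from \cite[Section 4.1]{HJS14},
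\[
f_1=2+3X_1X_2-X_2X_3,\qquad f_2=-1+2X_1^2X_2X_3+2X_2^2+X_1X_2X_3,
\]
and project to the first two coordinates. Here
$M(c)=\left(\begin{smallmatrix}3&2&-1\\5&7&3\end{smallmatrix}\right)$, so
$R=\{2,3\}$, $R'=\{2\}$ and $S=S'=\{1\}$. We may take $v_1=(1,0)$ and
$v_2=(1,1)$. Then $Z_0$ is the single solution of $X_2=b_1$, $X_2X_3=b_2$. We
display the intermediate results as functions of $X_1$.

In the first exchange, $\Gamma_T=\{(T,b_2/T)\}$ and $\nu=2+3X_1T-b_2$, so $Z_1$ is
again one point. In the second,
\[
\Gamma_T=\Big\{\Big(\frac{T-2}{3X_1},\frac{3X_1T}{T-2}\Big)\Big\},\qquad
\nu=-1+(2X_1^2+X_1)T+\frac{2(T-2)^2}{9X_1^2},
\]
and $Z_2$ has two points. For $\mu=X_2$, the resolution of the projection is
\[
q=Y^2+\frac{6X_1^3+3X_1^2}{2}\,Y+\frac{4X_1^2+2X_1-1}{2},\qquad X_2=Y.
\]

\begin{thebibliography}{99}\small

\bibitem{Ber84} S.~J. Berkowitz, On computing the determinant in small parallel
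time using a small number of processors. Inform. Process. Lett. 18 (1984),
147--150.

\bibitem{Ber75} D.~N. Bernstein, The number of roots of a system of equations.
Funct. Anal. Appl. 9 (1975), 183--185.

\bibitem{DJOSS11} L. D'Alfonso, G. Jeronimo, F. Ollivier, A. Sedoglavic,
P. Solern\'o, A geometric index reduction method for implicit systems of
differential algebraic equations. J. Symbolic Comput. 46 (2011), 1114--1138.

\bibitem{EMM26} A. Esterov, R. Mohr, Y. Mukhina, Engineered complete
intersections: algorithmic aspects. arXiv:2607.23622 (2026).

\bibitem{vzGG99} J. von zur Gathen, J. Gerhard, \emph{Modern Computer Algebra}.
Cambridge University Press, 1999.

\bibitem{GHMPPP25} N. Gim\'enez, J. Heintz, G. Matera, L.~M. Pardo, M. P\'erez,
M. Privitelli, A Kronecker algorithm for locally closed sets over a perfect
field. arXiv:2512.14888 (2025).

\bibitem{GLS01} M. Giusti, G. Lecerf, B. Salvy, A Gr\"obner free alternative for
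polynomial system solving. J. Complexity 17 (2001), 154--211.

\bibitem{HSW11} J.~D. Hauenstein, A.~J. Sommese, C.~W. Wampler, Regeneration
homotopies for solving systems of polynomials. Math. Comp. 80 (2011), 345--377.

\bibitem{HS80} J. Heintz, C.-P. Schnorr, Testing polynomials which are easy to
compute. Proc. 12th ACM STOC (1980), 262--272.

\bibitem{HJS13} M.~I. Herrero, G. Jeronimo, J. Sabia, Affine solution sets of
sparse polynomial systems. J. Symbolic Comput. 51 (2013), 34--54.

\bibitem{HJS14} M.~I. Herrero, G. Jeronimo, J. Sabia, Elimination for generic
sparse polynomial systems. Discrete Comput. Geom. 51 (2014), 578--599;
arXiv:1303.0266.

\bibitem{HJS25} M.~I. Herrero, G. Jeronimo, J. Sabia, Sparse systems and
algorithmic equidimensional decomposition. arXiv:2505.08097 (2025).

\bibitem{HS95} B. Huber, B. Sturmfels, A polyhedral method for solving sparse
polynomial systems. Math. Comp. 64 (1995), 1541--1555.

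\bibitem{JMSW09} G. Jeronimo, G. Matera, P. Solern\'o, A. Waissbein, Deformation
techniques for sparse systems. Found. Comput. Math. 9 (2009), 1--50.

\bibitem{Kal88} E. Kaltofen, Greatest common divisors of polynomials given by
straight-line programs. J. ACM 35 (1988), 231--264.

\bibitem{Mal17} G. Malajovich, Computing mixed volume and all mixed cells in
quermassintegral time. Found. Comput. Math. 17 (2017), 1293--1334.

\bibitem{Rad42} R. Rado, A theorem on independence relations. Quart. J. Math.
Oxford 13 (1942), 83--89.

\bibitem{Sch03} \'E. Schost, Computing parametric geometric resolutions. Appl.
Algebra Engrg. Comm. Comput. 13 (2003), 349--393.

\bibitem{ST10} R. Steffens, T. Theobald, Mixed volume techniques for embeddings
of Laman graphs. Comput. Geom. 43 (2010), 84--93.

\end{thebibliography}
\end{document}
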